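# A capacity criterion for coming down from infinity and for fixation in general Ξ-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for an arbitrary Ξ-coalescent to come down from infinity, a question left open by Schweinsberg in 2000. The condition is stated through an explicit capacity. Up to universal constants, this capacity equals the expected time to pass from $m$ blocks to $n$ blocks, for every $\Xi$ and all $2n\le m\le\infty$. We also show that no series test of Schweinsberg's type can decide the question, which refutes the test proposed by Herriger and Möhle. Finally, the same capacity decides whether a Ξ-Wright–Fisher process with bounded selection fixes in finite time, and we determine, for every $\Xi$, which alleles can fix asymptotically.

## 1. Introduction and results

### 1.1 Setting

Let $\Delta=\{z_1\ge z_2\ge\dots\ge0:\ |z|:=\sum z_i\le1\}$ and $(z,z)=\sum z_i^2$. Let $\Delta_f$ be the set of $z$ with $|z|=1$ and finitely many nonzero coordinates. Throughout, $\Xi$ is a finite nonzero measure on $\Delta$, and
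$$\lambda=\Xi(\Delta),\qquad a=\Xi(\{0\}),\qquad \nu(dz)=\mathbf 1_{z\ne0}\,\frac{\Xi(dz)}{(z,z)}.$$

In the Ξ-coalescent [16], each pair of blocks merges at rate $a$, and events of type $z$ occur with intensity $\nu(dz)$. In such an event each block independently receives colour $i$ with probability $z_i$, or stays uncoloured with probability $1-|z|$. Blocks of equal colour merge.

Let $Y(k,z)$ be the number of blocks left from $k$, and let $\bar Y(k,z)$ be its mean. The number of blocks $N_t$ has generator
$$LF(k)=a\binom k2\big(F(k-1)-F(k)\big)+\int \mathbb E\big[F(Y(k,z))-F(k)\big]\,\nu(dz).$$

We write $\mathbb P_m,\mathbb E_m$ for the process started from $m\le\infty$ singletons, and $\tau_n=\inf\{t:N_t\le n\}$. These processes are restrictions of one exchangeable partition-valued process on $\mathbb N$, so $N_t$ increases with $m$. The coalescent *comes down from infinity* if $\mathbb P_\infty(N_t<\infty\ \forall t>0)=1$. It *stays infinite* if $\mathbb P_\infty(N_t=\infty\ \forall t)=1$.

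### 1.2 Previous results

**Coming down from infinity.** Put $\gamma_n=a\binom n2+\int(n-\bar Y(n,z))\,\nu(dz)$. Schweinsberg [15] proved that a Λ-coalescent with $\Lambda(\{1\})=0$ comes down from infinity if and only if $\sum1/\gamma_n<\infty$. For Ξ-coalescents with $\Xi(\Delta_f)=0$ he showed in [16, §5.5] that this condition is sufficient. He also showed that it is necessary if $\nu\{|z|>1-\varepsilon\}<\infty$ for some $\varepsilon>0$, but not in general.

Limic [13] found the speed of coming down when $\int|z|^2\,d\nu<\infty$ and left the remaining cases open. Herriger and Möhle [10] replaced $\gamma_n$ by a logarithmic rate, which for $a=0$ reads
$$\delta_n=n\int\log\frac{n}{\bar Y(n,z)}\,\nu(dz).$$
They proved that $\sum 1/\delta_n<\infty$ is sufficient, and that it is necessary for their non-critical coalescents. They conjectured the analogous statement for the full class. To our knowledge, no criterion valid for all $\Xi$ was known.

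**Fixation.** For Λ-models with constant selection, Bah and Pardoux [1] proved that fixation occurs in finite time exactly when the coalescent comes down from infinity. Foucart [5] and Griffiths [9] found the threshold for asymptotic fixation. González Casanova and Spanò [8] extended this threshold to "admissible" measures $\Xi$ and to the one-sided frequency-dependent selection that admits a moment dual.

Cordero, Hummel and Véchambre [4] treated $C^1$ selection and random environments for Λ-models with dust, away from criticality and partly under logarithmic moment conditions. For Λ-models, see also [11] on several types and [6] on unbounded selection coefficients.

### 1.3 The capacity

For $z\in\Delta$ and $x>0$ define
$$H_z(x)=\Big(\frac{1-|z|}{x}+\sum_i\frac{z_i}{x+z_i}\Big)^{-1}.$$
The *energy* of a Borel function $\rho\ge0$ on $(0,\infty)$ is
$$\mathcal E(\rho)=a\int\rho(x)^2dx+\iint_{x<y}\nu\{z:H_z(x)>y\}\,\rho(x)\rho(y)\,dx\,dy .$$
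For $0\le x<y$, set
$$\operatorname{Cap}(x,y)=1\big/\inf\{\mathcal E(\rho):\rho\text{ a probability density on }(x,y)\}.$$

**Theorem 1.** *For every $\Xi$, every $n\ge1$ and every $m$ with $2n\le m\le\infty$,*
$$\frac1{48}\operatorname{Cap}\Big(\frac1m,\frac1n\Big)\ \le\ \mathbb E_m\tau_n\ \le\ 336\operatorname{Cap}\Big(\frac1m,\frac1n\Big).\tag{1}$$
*Moreover:*

1. *The coalescent stays infinite if and only if $\operatorname{Cap}(0,1)=\infty$.*
2. *It comes down from infinity if and only if $\operatorname{Cap}(0,\varepsilon)\to0$ as $\varepsilon\downarrow0$.*
3. *If $\Xi(\Delta_f)=0$, it comes down from infinity if and only if $\operatorname{Cap}(0,1)<\infty$.*

The case $n=1$ of (1) gives the order of the expected time to the most recent common ancestor of any sample. The case $m=\infty$ gives the order of the expected time to come down to $n$ blocks, with no regularity assumption. We have not optimised the constants.

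The energy is linear in $\Xi$, and its kernel is explicit. Test densities give lower bounds on the capacity, and Lemma 5 below gives upper bounds. Since $\mathbb E_{2n}\tau_n$ is of order $n/\gamma_n$, Schweinsberg's series is comparable to the sum of the capacities of the dyadic intervals. It thus omits the interaction between scales. The next theorem shows that no change of rate function can repair this.

**Theorem 2.**

(a) *Let $\theta_0=1$ and $\theta_{j+1}=e^{\theta_j}$. Let $g^{(j)}\in\Delta$ have coordinates $g^{(j)}_i=\theta_j^{-1}(1-\theta_j^{-1})^{i-1}$. Take $a=0$, $p>0$ and $\nu=\sum_{j\ge1}j^{p-1}\delta_{g^{(j)}}$. The coalescent comes down from infinity if and only if $p>1$, although $\sum1/\delta_n=\infty$ for every $p$.*

(b) *Let $(Q,\pi)$ be a σ-finite measure space. Let $f_q(z)\ge0$ be jointly measurable, and bounded in $z$ for each $q$. Then the equivalence*
$$\text{the Ξ-coalescent comes down from infinity}\iff\int_Q\frac{\pi(dq)}{\int f_q\,d\Xi}<\infty\tag{2}$$
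*fails for some $\Xi$ carried by $\{0<|z|<1\}$.*

The tests of Schweinsberg, Limic and Herriger–Möhle all have the form (2).

### 1.4 Fixation under selection

Let $D=D_{x,z}=\sum_i z_i(B_i-x)$, where the $B_i$ are independent Bernoulli$(x)$ variables. The neutral Ξ-Wright–Fisher generator is
$$A_0f(x)=\frac a2x(1-x)f''(x)+\int\mathbb E[f(x+D)-f(x)]\,\nu(dz).$$
Let $(s_t)$ be progressively measurable with $|s_t|\le K$. Let $X$ be any adapted càdlàg process in $[0,1]$, with $X_0\in(0,1)$, such that
$$f(X_t)-\int_0^t\big[A_0f(X_r)+s_rX_r(1-X_r)f'(X_r)\big]dr\tag{3}$$
is a martingale for every $f\in C^2[0,1]$. Put
$$C=\int-\log(1-|z|)\,\nu(dz)\quad\text{if }a=0,\qquad C=\infty\quad\text{if }a>0 .$$

**Theorem 3.**

(a) *If $\operatorname{Cap}(0,1)=\infty$, then almost surely $X$ never hits $\{0,1\}$. If $\operatorname{Cap}(0,1)<\infty$, then $X$ is absorbed in $\{0,1\}$ at a time with an exponentially decaying tail, and each endpoint is reached with positive probability.*

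(b) *Suppose $s_t=s(X_t)$ with $s$ continuous. Put $r_0=s(0)$ and $r_1=-s(1)$. For $i\in\{0,1\}$:*

- *if $r_i<C$, then $\mathbb P(X_t\to i)>0$;*
- *if $r_i>C$, or if $r_i=C$ and $s$ is Hölder continuous at $i$, then $\mathbb P(X_t\to i)=0$.*

*If $\min(r_0,r_1)<C$, then $X$ converges almost surely to $0$ or $1$.*

Part (a) does not require $X$ to be Markov. It therefore applies to each allele in a model with finitely many types and bounded frequency-dependent fitnesses. Part (b) removes the admissibility and duality assumptions of [8]. Some regularity at $r_i=C$ is necessary, as shown in Section 5.3.

The use of an energy is in the spirit of the capacity criteria of Kahane [12], Lyons [14] and Benjamini–Pemantle–Peres [2]. To prove Theorem 1 we compare $1/N_t$ with the process obtained by composing the maps $H_z$. The coalescent's expected times are concave in the sample size, while those of the second process are convex in its starting point. Jensen's inequality then gives a comparison in each direction.

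## 2. Three lemmas

Given $z$, let $Z$ be a size-biased coordinate: $Z=z_i$ with probability $z_i$, and $Z=0$ with probability $1-|z|$. Then $\mathbb EZ=(z,z)$ and $1/H_z(x)=\mathbb E[1/(x+Z)]$.

**Lemma 4.** *The function $d_z(x)=H_z(x)-x$ is nonnegative, nondecreasing and concave. It is positive if $z\neq0$. Moreover $d_z\le(z,z)$ and $H_z(x)\le x/(1-|z|)$.*

*Proof.* By Cauchy–Schwarz,
$$H_z(x)=\min\{\mathbb E[V^2(x+Z)]:\mathbb EV=1\}.$$
So $H_z$ is an infimum of affine functions of slope $\mathbb EV^2\ge1$. This gives concavity and monotonicity of $d_z$. Taking $V=1$ gives $d_z\le(z,z)$. The other claims are immediate from the definition. ∎

We shall use the identity $\mathcal E(\rho)=\int\rho\,U_\rho$, where
$$U_\rho(x)=a\rho(x)+\int\nu(dz)\int_x^{H_z(x)}\rho(y)\,dy .$$

**Lemma 5.** *The capacity increases with the interval, and $\operatorname{Cap}(0,y)=\lim_{x\downarrow0}\operatorname{Cap}(x,y)$. Moreover:*

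(a) *$\operatorname{Cap}(x,w)\le\operatorname{Cap}(x,y)+\operatorname{Cap}(y,w)$ for $x<y<w$.*

(b) *$\operatorname{Cap}(x,x+j\ell)\le j\operatorname{Cap}(x,x+\ell)$ for $j\in\mathbb N$ and $\ell>0$.*

(c) *$\operatorname{Cap}(x,y)\le2/\nu\{z:H_z(x)\ge y\}$ for $0<x<y$.*

*Proof.* Monotonicity is clear. The limit follows by restricting a density to $(x,y)$ and renormalising.

For (a), call the capacities on the right $c_1,c_2$. A density that gives the two intervals masses $p$ and $1-p$ has energy at least $p^2/c_1+(1-p)^2/c_2\ge1/(c_1+c_2)$.

By Lemma 4, $H_z(x+h)\ge H_z(x)+h$ for $h\ge0$. Translating a density to the right therefore cannot decrease its energy. Together with (a), this gives (b).

For (c), the kernel in $\mathcal E$ is at least $\nu\{H_z(x)\ge y\}$ on all increasing pairs in $(x,y)$. These pairs have total mass $1/2$. ∎

**Lemma 6.** *For $k\ge2$, write $Y=Y(k,z)$ and $\bar Y=\mathbb EY$. Then*
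$$k-\bar Y\ge\mathbb E\frac{k(k-1)Z}{2+(k-1)Z},\qquad \frac1{\bar Y}\le H_z(1/k),\qquad \mathbb E\frac1Y\le\frac1k+3d_z(1/k).\tag{4}$$

*Proof.* Counting each new block at its first element gives $\bar Y=\mathbb ES$, where $S=\sum_{j=0}^{k-1}q^j$ and $q=1-Z$. Since $q^j+q^{k-j}\le1+q^k$, we have $S\le1+\frac{k-1}2(1+q^k)$. Hence
$$S\Big(1+\frac{k-1}2Z\Big)=S+\frac{k-1}2(1-q^k)\le k .$$
This is the first inequality. The second follows from $q^k\le1/(1+kZ)$, which gives $S\ge k/(1+kZ)$.

Let $b$ be the probability that a given block merges with no other. The variable $Y$ equals the number of blocks formed by the other $k-1$ blocks plus the indicator of this event. The Efron–Stein inequality bounds $\operatorname{Var}Y$ by the sum, over the $k$ blocks, of the expected conditional variance given the colours of all the others. Thus $\operatorname{Var}Y\le kb(1-b)$.

Clearly $kb\le\bar Y$. A merger of $j\ge2$ blocks removes $j-1\ge j/2$ of them, so $k(1-b)\le2(k-\bar Y)$. Using $Y\ge1$, we obtain
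$$\mathbb E\frac1Y-\frac1{\bar Y}=\mathbb E\frac{(Y-\bar Y)^2}{\bar Y^2Y}\le\frac{\operatorname{Var}Y}{\bar Y^2}\le2\Big(\frac1{\bar Y}-\frac1k\Big).$$
The third inequality now follows from the second. ∎

## 3. Proof of Theorem 1

We first prove (1) for $m<\infty$.

### 3.1 The upper bound

**Lemma 7.** *Let $F:\mathbb N\to\mathbb R$ be nondecreasing and concave, with $LF\ge-1$. Extend $F$ to $[1,\infty)$ by linear interpolation. Then for $0<x<y$,*
$$F(1+4/x)-F(1+4/y)\le\operatorname{Cap}(x,y).$$

*Proof.* Let $f(w)=F(1+4/w)$ and $\rho=-f'\mathbf 1_{(x,y)}$. Fix $w$, put $v=4/w$ and $u=1+v$, and assume $u\notin\mathbb N$. Let $k=\max(2,\lfloor u\rfloor)$, so that $v\le k$. By (4),
$$d:=\frac4w-\frac4{H_z(w)}=\mathbb E\frac{v^2Z}{4+vZ}\le\mathbb E\frac{k^2Z}{4+kZ}\le\mathbb E\frac{k(k-1)Z}{2+(k-1)Z}\le k-\bar Y(k,z).$$

We have $F(u)-F(u-d)\le F(k)-F(k-d)$. For $u>k$ this follows from concavity. For $u<2$ it holds because $F$ is linear on $[1,2]$ and $u-d>1$. By Jensen's inequality,
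$$f(w)-f(H_z(w))=F(u)-F(u-d)\le F(k)-F(\bar Y)\le F(k)-\mathbb EF(Y).$$
Also,
$$\rho(w)\le F'(u)\frac{v^2}4\le\binom k2\big(F(k)-F(k-1)\big).$$

Thus $U_\rho(w)\le-LF(k)\le1$ for almost every $w$. With $M=\int\rho$, we get $\mathcal E(\rho)\le M$. If $M>0$, the density $\rho/M$ has energy at most $1/M$, so $M\le\operatorname{Cap}(x,y)$. ∎

Let $T=\mathbb E_m\tau_n\in(0,\infty)$. With the convention $0^0=1$, define
$$h(k)=1-(1-1/n)^{k-1},\qquad F(k)=\mathbb E_k\int_0^\infty e^{-t/T}h(N_t)\,dt.$$
Then $LF=F/T-h\ge-1$.

To see that $F$ is concave, consider the partition of $\mathbb N$ at time $t$. Mark each block not containing $1$ independently with probability $1/n$. The indicators that $2,3,\dots$ lie in marked blocks are exchangeable. Moreover $\mathbb E_kh(N_t)$ is the probability that one of $2,\dots,k$ lies in a marked block. By de Finetti's theorem it equals $1-\mathbb E(1-P)^{k-1}$ for some random $P\in[0,1]$. Hence $F$ is nondecreasing and concave.

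Since $h(k)\le(k-1)/n$, we have $F(u)\le T(u-1)/n$ for all $u\ge1$.

Let $\xi$ be an independent exponential variable of mean $T$. By the Markov property and monotonicity in the starting point,
$$T\le\mathbb E_m[\tau_n\wedge\xi]+T\,\mathbb P_m(\tau_n>\xi)=2\,\mathbb E_m[\tau_n\wedge\xi].$$
As $h(k)\ge1-e^{-1}$ for $k>n$, it follows that $F(m)\ge(1-e^{-1})T/2$. Lemma 7 now gives
$$\frac T7\le\Big(\frac{1-e^{-1}}2-\frac16\Big)T\le F(1+4m)-F(1+n/6)\le\operatorname{Cap}\Big(\frac1m,\frac{24}n\Big).$$
Since $1/n-1/m\ge1/(2n)$, Lemma 5(b) bounds the last term by $48\operatorname{Cap}(1/m,1/n)$. This proves the upper bound in (1).

### 3.2 The lower bound

Let $\mathcal N$ be a Poisson measure with intensity $dt\,\nu(dz)$. For $w>0$, let $W=W^w$ solve
$$W_t=w+at+\int_{(0,t]\times\Delta}d_z(W_{r-})\,\mathcal N(dr,dz).$$
By Lemma 4, $d_z$ is bounded by $(z,z)$ and is Lipschitz on $[w,\infty)$ with constant $(z,z)/w$. Both bounds are $\nu$-integrable. So there is a unique solution, and it is Markov.

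By Gronwall's lemma, $W_t$ is the $L^1$ limit of the solutions that use only points with $(z,z)>\varepsilon$. As functions of $w$, these are finite compositions of increasing concave maps. Therefore $w\mapsto\mathbb Eg(W_t^w)$ is convex and nonincreasing whenever the bounded function $g$ is.

**Lemma 8.** *For $0<x<y$, the time $\sigma=\inf\{t:W^x_t\ge y\}$ satisfies $\frac14\operatorname{Cap}(x,y)\le\mathbb E\sigma<\infty$.*

*Proof.* The process $W^x-x$ dominates the nonzero subordinator with drift $a$ and jumps $d_z(x)$. Hence $\mathbb E\sigma<\infty$.

For the lower bound we use the classical truncation and maximum principle argument of potential theory. Let $\rho$ be a probability density on $(x,y)$, and let $E>\mathcal E(\rho)$ be finite. By Markov's inequality, the set $\{U_\rho\le2E\}$ has $\rho$-mass greater than $1/2$. Choose a compact subset $S$ of this set, inside $(x,y)$, with mass at least $1/2$. Put $\tilde\rho=\rho\mathbf 1_S$.

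Then $U_{\tilde\rho}\le2E$ on $S$. The same bound holds for $w\notin S$. Indeed, either $S\cap[w,\infty)$ is empty and $U_{\tilde\rho}(w)=0$, or this set has a least element $w'$. In the second case $U_{\tilde\rho}(w)\le U_{\tilde\rho}(w')$, because $H_z$ is increasing.

The change of variables formula gives
$$\int_x^{W_\sigma}\tilde\rho=a\int_0^\sigma\tilde\rho(W_t)\,dt+\sum_{t\le\sigma}\int_{W_{t-}}^{W_t}\tilde\rho .$$
This identity is standard for continuous integrands. It extends to nonnegative Borel integrands because both sides are integrals against finite measures. Taking expectations,
$$\tfrac12\le\mathbb E\int_0^\sigma U_{\tilde\rho}(W_t)\,dt\le2E\,\mathbb E\sigma .$$
Optimising over $\rho$ and $E$ proves the lemma. ∎

Now take $x=1/m$ and $y=1/n$, and set
$$g(w)=\frac{(y-w)_+}{y-x},\qquad f(w)=\mathbb E\int_0^\infty g(W^w_t)\,dt .$$
The function $f$ is finite, convex and nonincreasing, and it vanishes on $[y,\infty)$. Since $g\ge1/2$ on the left half of $(x,y)$, Lemmas 8 and 5(b) give
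$$f(x)\ge\frac18\operatorname{Cap}\Big(x,\frac{x+y}2\Big)\ge\frac1{16}\operatorname{Cap}(x,y).\tag{5}$$

The Markov property gives $f(w)-\mathbb Ef(W^w_t)\le t\,g(w)$. Let $B\subset\Delta$ have finite $\nu$-measure. We always have $W_t^w\ge w+at$. If a point of $\mathcal N$ with mark $z\in B$ has occurred by time $t$, then also $W_t^w\ge H_z(w)$. Split according to whether such a point has occurred, divide by $t$, and let $t\downarrow0$. Then let $B$ increase to $\Delta\setminus\{0\}$. We obtain
$$-af'_+(w)+\int\big[f(w)-f(H_z(w))\big]\nu(dz)\le g(w),\tag{6}$$
where $f'_+$ is the right derivative.

Put $F(k)=f(1/k)$, and let $w=1/k$ with $n<k\le m$. Jensen's inequality, (4) and convexity give
$$F(k)-\mathbb EF(Y(k,z))\le f(w)-f\big(w+3d_z(w)\big)\le3\big[f(w)-f(H_z(w))\big].$$
Convexity also gives $\binom k2(F(k)-F(k-1))\le-f'_+(w)/2$. By (6), $-LF(k)\le3$ for $n<k\le m$.

Since $F=0$ on $\{1,\dots,n\}$, Dynkin's formula yields $f(x)=F(m)\le3\,\mathbb E_m\tau_n$. Together with (5), this is the lower bound in (1).

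### 3.3 Infinitely many blocks

Since $\tau_n=\int_0^\infty\mathbf 1_{N_t>n}\,dt$, monotone convergence and Lemma 5 extend (1) to $m=\infty$.

If $\operatorname{Cap}(0,1)<\infty$, then $\mathbb E_\infty\tau_1<\infty$, so the coalescent does not stay infinite. Conversely, suppose $\mathbb P_\infty(N_t<\infty)>0$ for some $t$. Then $p=\mathbb P_\infty(\tau_1\le t+1)>0$. Monotonicity and the Markov property give $\mathbb E_m\tau_1\le(t+1)/p$ for all $m$. Hence $\operatorname{Cap}(0,1)<\infty$. This proves statement 1.

The times $\tau_n$ decrease to $\inf\{t:N_t<\infty\}$. By statement 1 and dominated convergence, coming down from infinity is equivalent to $\mathbb E_\infty\tau_n\to0$. With (1), this proves statement 2.

If $\Xi(\Delta_f)=0$, the coalescent either comes down from infinity or stays infinite [16, Lemma 31]. So statement 3 follows from statement 1. ∎

## 4. Proof of Theorem 2

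### 4.1 Part (a)

Write $H_j$ for $H_{g^{(j)}}$ and $q=1-1/\theta_j$. Realise the size-biased coordinate as $Z=q^i/\theta_j$ on $\{q^{i+1}<V\le q^i\}$, $i\ge0$, with $V$ uniform on $(0,1]$. Since $\theta_j\ge2$, we have $V/\theta_j\le Z\le V$. Hence
$$\log(1+u)\le\frac1{H_j(1/u)}\le\theta_j\log\Big(1+\frac u{\theta_j}\Big).\tag{7}$$
Also $H_j(x)-x\le(g^{(j)},g^{(j)})\le1/\theta_j$. In particular $\Xi$ is finite.

*The case $p>1$.* For $1\le j<k$, (7) gives
$$1/H_j(\theta_{k+1}^{-2})\le2\theta_j\theta_k\le\theta_k^2.$$
By Lemma 5(c), $\operatorname{Cap}(\theta_{k+1}^{-2},\theta_k^{-2})=O(k^{-p})$. These bounds are summable, so $\operatorname{Cap}(0,\varepsilon)\to0$ by Lemma 5(a).

*The case $p\le1$.* For even $k\ge2$, let $\rho_k$ be the uniform density on $(1/\theta_k,2/\theta_k)$. Then
$$\mathcal E(\rho_k)\le\sum_jj^{p-1}\min(1,\theta_k/\theta_j)=O(k^p).$$
By (7), $H_j(2/\theta_k)\le1/(\theta_{k-1}-\log2)\le1/\theta_{k-2}$ for every $j$. So the energy of a mixture of the $\rho_k$ has no cross terms. Mix them over even $k\le M$ with weights proportional to $k^{-p}$. The resulting energy is $O\big(1/\sum_{k\le M}k^{-p}\big)$, which tends to $0$. Thus $\operatorname{Cap}(0,1)=\infty$.

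*The series.* By (4), $\log(n/\bar Y)\le\min(\log n,\,n(z,z))$. Let $k(n)=\min\{k:\theta_k\ge n\}$. Then
$$\delta_n\le n\sum_jj^{p-1}\min(\log n,\,n/\theta_j)=O\big(n\,k(n)^p\log n\big)=O(n\log n\log\log n).$$
Hence $\sum1/\delta_n=\infty$. ∎

### 4.2 Part (b)

Write $S(\nu)$ for the integral in (2) when $\Xi(dz)=(z,z)\nu(dz)$. Suppose that (2) holds for every $\Xi$ carried by $\{0<|z|<1\}$. We construct such a measure with finite $S$ and infinite capacity.

The functional $S$ is nonincreasing and homogeneous of degree $-1$. If $\sum_j\eta_j\le\mu$ and $S(\mu-\sum_j\eta_j)<\infty$, then
$$\sum_j\big[S(\mu-\eta_j)-S(\mu)\big]\le S\Big(\mu-\sum_j\eta_j\Big).\tag{8}$$
Indeed, $t\mapsto1/(A-t)-1/A$ is convex on $[0,A)$ and vanishes at $0$, so it is superadditive.

**Building blocks.** Let $x_i=2^{-2^{i^2}}$ for $i\ge1$. For $j<k$, let $z^{j,k}$ have $1/x_j-1$ equal nonzero coordinates with sum $1-x_k$. For $z=z^{j,k}$,
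$$H_z(x_k)\ge x_j,\qquad H_z(x)\le x/x_k,\qquad d_z\le(z,z)\le2x_j.\tag{9}$$
The first bound holds because $1/H_z(x_k)\le1+(1/x_j-1)$. The others follow from Lemma 4.

For $i,b\ge1$, put
$$\alpha_i=2^i\delta_{z^{i,i+1}},\qquad\omega_b=2^b\delta_{z^{8^b,8^{b+1}}},\qquad I_b=\{8^b,\dots,8^{b+1}-1\}.$$
Let $\omega=\sum_b\omega_b$ and $\nu_0=\omega+\sum_i\alpha_i$. Then $\int(z,z)\,d\nu_0<\infty$.

By (9), Lemma 5 and Theorem 1, the measure $\omega$ gives a coalescent that comes down from infinity. So does any measure below $\nu_0$ that dominates all but finitely many $\alpha_i$. By assumption, all these measures have finite $S$.

**Removing mass.** To *cut at $b$* means to multiply $\omega_b$ by $4^{-b}$ and to delete one $\alpha_i$ with $i\in I_b$. Suppose $\nu_r$ comes from $\nu_0$ by cuts at $b_1<\dots<b_r$, with $b_0=0$. We choose the next cut in two steps.

First apply (8) to $\nu_r$ and the measures $\eta_b=(1-4^{-b})\omega_b$, $b>b_r$. The increments on the left are summable. So we can choose $b>b_r$ such that $\mu=\nu_r-\eta_b$ satisfies
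$$S(\mu)\le S(\nu_r)+2^{-r},\qquad 2^{-b}S(\omega)\le2^{-r}.$$

Next, $\mu-\sum_{i\in I_b}\alpha_i\ge4^{-b}\omega$ and $|I_b|\ge8^b$. By (8), some $i\in I_b$ satisfies
$$S(\mu-\alpha_i)-S(\mu)\le8^{-b}4^bS(\omega)\le2^{-r}.$$
Set $\nu_{r+1}=\mu-\alpha_i$ and $b_{r+1}=b$.

The measures $\nu_r$ decrease to a measure $\nu_\infty$. By monotone convergence, $S(\nu_\infty)\le S(\nu_0)+4<\infty$.

**The capacity of $\nu_\infty$.** Consider a cut $(b,i)$. Let $\rho(x)=1/(\ell x)$ on $J=(\sqrt{x_{i+1}},x_i)$, where $\ell=(4^i-1)\log(1/x_i)$. This is a probability density.

An atom of $\nu_\infty$ at $z$ with weight $c$ contributes to $\mathcal E(\rho)$ at most
$$c\,\min\Big(1,\ \ell^{-1}\sup_{x\in J}\log\frac{H_z(x)}x\Big).$$
The reduced atom $4^{-b}\omega_b$ therefore contributes at most $2^{-b}$. Every other atom $z^{j,k}$ has either $k\le i$ or $j>i$. The atoms with first index $j$ have total weight at most $2^{j+1}$.

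By (9), on $J$ the logarithm is at most $\log(1/x_i)$ when $k\le i$. It is at most $2x_j/\sqrt{x_{i+1}}\le2\sqrt{x_j}$ when $j>i$. Hence
$$\mathcal E(\rho)\le2^{-b}+\frac{2^{i+1}}{4^i-1}+\frac1\ell\sum_{j>i}2^{j+2}\sqrt{x_j}.$$
This tends to $0$ along the cuts. So $\operatorname{Cap}(0,1)=\infty$ and the coalescent stays infinite, contradicting (2). ∎

## 5. Proof of Theorem 3

Write $Af$ for the integrand in (3). The process $e^{-Kt}X_t$ is a nonnegative supermartingale. Hence $X$ stays at $0$ once $X$ or its left limit reaches $0$. The same holds at $1$, since $1-X$ satisfies (3) with $-s_t$ in place of $s_t$.

All estimates below use only (3). They can therefore be applied conditionally at stopping times.

**Lemma 9.** *For $0<\eta<1/2$ there are $T<\infty$ and $p>0$, depending only on $\Xi,K,\eta$, with the following properties. The exit time from $J=(\eta,1-\eta/2)$ has mean at most $T$. From any $x\le1-\eta$, the process reaches $[0,\eta]$ with probability at least $p$.*

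*Proof.* Let $D^-$ be the negative part of $D$. The function
$$x\mapsto ax(1-x)+\int\mathbb E[(D_{x,z}^-)^2]\,\nu(dz)$$
is positive on $(0,1)$, and lower semicontinuous by Fatou's lemma. So it is at least some $c>0$ on $J$.

Since $e^{-y}-1+y\ge(y^-)^2/2$ and $\mathbb ED=0$, the function $f(x)=e^{-\theta x}$ satisfies $Af\ge(c\theta^2/2-K\theta)f$ on $J$. For large $\theta$ this is bounded below by a positive constant. Dynkin's formula then bounds the mean of the exit time $\sigma$. For $\eta<x\le1-\eta$ it also gives
$$e^{-\theta(1-\eta)}\le\mathbb Ef(X_\sigma)\le\mathbb P(X_\sigma\le\eta)+e^{-\theta(1-\eta/2)}.\qquad∎$$

### 5.1 Part (a)

Let $G_m(k)$ be the expected time that $N$ spends at $k$ under $\mathbb P_m$. Put
$$t_m=\mathbb E_m\tau_1,\qquad p_k(x)=1-x^k-(1-x)^k,\qquad u_m=\sum_{k=2}^mG_m(k)\,p_k .$$
Moment duality [3, 8] says that $A_0$ applied to $x\mapsto x^k$ equals $L$ applied to $k\mapsto x^k$. The same holds for $(1-x)^k$. Dynkin's formula for $N$ therefore gives $A_0u_m=-p_m$. Differentiating $u_m$, we obtain
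$$|Au_m+p_m|\le Kv_m,\tag{10}$$
where
$$v_m=\sum_{k=2}^mG_m(k)\varphi_k,\qquad \varphi_k(x)=kx(1-x)^k+k(1-x)x^k\le2 .$$

**Infinite capacity.** Here $t_m\to\infty$ by Theorem 1. Any given pair of blocks merges at rate $\lambda$, so $G_m(k)\le1/\lambda$ and $\gamma_k\ge\lambda(k-1)$.

After entering $\{1,\dots,j\}$, the process $N$ decreases by less than $j$. Hence $\sum_{2\le k\le j}G_m(k)\gamma_k\le j$, and so $\sum_{2\le k\le j}kG_m(k)\le2j/\lambda$. Summation by parts gives
$$\sum_{k\ge2}G_m(k)\,kx(1-x)^k\le\frac2\lambda\,x^2\sum_jj(1-x)^j\le\frac2\lambda .$$
Thus $v_m\le4/\lambda$, uniformly in $m$.

Since $u_m\le t_m\mathbf 1_{(0,1)}$, (10) gives, for $X_0=x$,
$$t_m\,\mathbb P(0<X_t<1)\ge\mathbb Eu_m(X_t)\ge t_m-\frac1{\lambda x(1-x)}-\Big(1+\frac{4K}\lambda\Big)t .$$
Divide by $t_m$ and let $m\to\infty$. We get $\mathbb P(0<X_t<1)=1$ for every $t$. As the endpoints are absorbing, they are never hit.

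**Finite capacity.** Now $t_\infty<\infty$. By dominated convergence, $v_m$ converges boundedly on $(0,1)$ to
$$v(x)=\mathbb E_\infty\int_0^{\tau_1}\varphi_{N_t}(x)\,\mathbf 1_{N_t<\infty}\,dt,$$
and $v(x)\to0$ as $x\downarrow0$. Choose $\delta\in(0,1)$ with $Kv\le1/2$ on $(0,\delta)$, and let $\sigma$ be the exit time from $(0,\delta)$. By (10),
$$\mathbb E\int_0^{\sigma\wedge t}(p_m-Kv_m)(X_r)\,dr\le t_\infty .$$
Letting $m\to\infty$ and then $t\to\infty$ gives $\mathbb E\sigma\le2t_\infty$. Hence $\mathbb P(\sigma\le4t_\infty)\ge1/2$.

By the supermartingale inequality, the probability of reaching $[\delta,1]$ from $x$ by time $4t_\infty$ is at most $xe^{4Kt_\infty}/\delta$. So, for small $\eta$, the process started in $[0,\eta]$ hits $0$ by time $4t_\infty$ with probability at least $1/4$. The same holds near $1$.

By Lemma 9, each endpoint is reached with positive probability. Lemma 9 also shows that, from any state, absorption occurs within a fixed time with probability bounded below. Iterating gives the exponential tail. ∎

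### 5.2 Part (b)

By symmetry we treat $i=0$. We use nonnegative test functions that are smooth only on $(0,1]$. To justify this, stop $X$ when it leaves a compact subinterval of $(0,1)$, and multiply the test function by a smooth cutoff that vanishes near $0$ and equals $1$ from below that subinterval up to $1$. This can only decrease $Af$ on the subinterval. Fatou's lemma then removes the cutoff and the localisation. In each application, either $f(0)=0$ or $X$ never hits $0$.

**The case $s(0)<C$.** For $0<\theta<1$ and $f(x)=x^\theta$,
$$\frac{Af(x)}{f(x)}=\theta(1-x)s(x)-\frac{a\theta(1-\theta)(1-x)}{2x}-\int\Big(1-\mathbb E(1+D/x)^\theta\Big)\nu(dz).$$
The integrand is nonnegative by Jensen's inequality.

As $x\downarrow0$, the variable $1+D/x=1-|z|+\sum z_iB_i/x$ tends to $1-|z|$ in probability. Indeed, the first $j$ summands vanish with probability tending to $1$, and the remainder has mean $\sum_{i>j}z_i$. These variables are nonnegative with mean $1$, so their $\theta$-th powers are uniformly integrable. If $a=0$, Fatou's lemma gives
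$$\limsup_{x\downarrow0}\frac{Af(x)}{\theta f(x)}\le s(0)-\int\frac{1-(1-|z|)^\theta}{\theta}\,\nu(dz).$$
The integral increases to $C$ as $\theta\downarrow0$. If $a>0$, the limit superior is $-\infty$.

In either case there are $\theta,c,\delta>0$ with $Af\le-cf$ on $(0,\delta)$. Let $\sigma=\inf\{t:X_t\ge\delta\}$. Then $e^{c(t\wedge\sigma)}X_{t\wedge\sigma}^\theta$ is a nonnegative supermartingale. So $X_t\to0$ on $\{\sigma=\infty\}$, and from $x$ this event has probability at least $1-(x/\delta)^\theta$.

By Lemma 9, for every $\eta>0$ the probability $\mathbb P(X\to0\mid\mathcal F_t)$ is bounded below by a positive constant on $\{X_t\le1-\eta\}$. In particular $\mathbb P(X_t\to0)>0$. By Lévy's zero–one law, $X_t\to0$ almost surely on $\{\liminf X_t<1\}$. This also proves the last assertion of (b).

**The remaining cases.** Here $C<\infty$, so $a=0$. There are $\alpha\in(0,1]$ and $M>0$ such that
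$$(1-x)s(x)\ge C-Mx^\alpha\quad\text{near }0.$$

By Lemma 4, the density $1/(x\log(1/\varepsilon))$ on $(\varepsilon,1)$ has energy at most $C/\log(1/\varepsilon)$. So $\operatorname{Cap}(0,1)=\infty$, and $X$ never hits $0$ by part (a).

We add a correction to the logarithmic test function of Griffiths [9]. Since $x+D\ge(1-|z|)x$, for small $x$ we have
$$A(-\log x)\le C-(1-x)s(x)\le Mx^\alpha$$
and
$$Ax^\alpha\ge x^\alpha\Big(\alpha C-\int\big(1-(1-|z|)^\alpha\big)\nu(dz)-\alpha Mx^\alpha\Big).$$
The last integral is strictly less than $\alpha C$, because $1-e^{-y}<y$ for $y>0$. So $Ax^\alpha\ge cx^\alpha$ on some interval $(0,\delta)$, with $c>0$. Shrinking $\delta$ if necessary, the function
$$f(x)=-\log x+\frac Mc(1-x^\alpha)\ge0$$
satisfies $Af\le0$ on $(0,\delta)$.

Start $f(X)$ at any rational time and stop it when $X\ge\delta$. The result is a nonnegative supermartingale, hence almost surely bounded. Since $f(0+)=\infty$, we conclude that $\mathbb P(X_t\to0)=0$. ∎

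### 5.3 Continuity alone does not suffice at criticality

Take $\Xi=\delta_{(1/2,0,\dots)}$, so that $C=4\log2$. Put $y=1-\log x$. Suppose that $s(0)=C$ and $s(x)\le C-cy^{-1/2}$ near $0$, for some $c>0$.

For $f=1/y$ we have $A_0f=-Cy^{-2}+O(y^{-3})$, while the selection term is $(1-x)s(x)y^{-2}$. Hence $Af\le-\frac c2f^{5/2}$ near $0$. The supermartingale argument of Section 5.2 and Lemma 9 give $\mathbb P(X_t\to0)>0$.

This situation occurs in the model of [8]. There the favoured allele has selection coefficient
$$s(x)=\kappa\sum_k\pi_k\frac{1-(1-x)^k}{x},$$
so $s(0)-s(x)\ge\frac\kappa2\sum_{k\ge2/x}k\pi_k$. It suffices to take $\pi_k$ proportional to $k^{-2}(\log(k+1))^{-3/2}$ and $\kappa=C/\sum k\pi_k$. The equality case $\kappa=\kappa^*$ of the fixation theorem in [8], as stated in the December 2016 version, therefore needs an assumption beyond $\sum k\pi_k<\infty$.
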